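\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\coMA}{\mathsf{coMA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\NBPP}{\mathsf{N}{\cdot}\mathsf{BPP}}
\newcommand{\NcoRP}{\mathsf{N}{\cdot}\mathsf{coRP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{$\MA\ne\NP^{\BPP}$ for Total Functions in Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watson (2026) separated the communication classes $\MA$ and $\NP^{\BPP}$ by a partial function. We separate them by a total function, which can moreover be taken in $\MA\cap\coMA$. On $N$-bit inputs, the function and its complement have Merlin--Arthur complexity $O(\log N)$, while its $\NP^{\BPP}$ complexity is $\Omega(\sqrt N)$. The exponent is optimal: we show that every function with Merlin--Arthur complexity $O(\log N)$ has $\NP^{\RP}$ complexity at most $N^{1/2+o(1)}$. We also resolve Watson's open problem $\BPP\not\subseteq\NP^{\RP}$, again with a total function and the optimal exponent.
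\end{abstract}

\section{Introduction}

In a Merlin--Arthur ($\MA$) communication protocol, Alice and Bob receive a witness and check it with a randomized protocol. A $1$-input needs one witness that is usually accepted, and its other witnesses may be accepted with any probability. The class $\NP^{\BPP}$ arises when the check must be \emph{pseudodeterministic}: on each valid input, each witness is either usually accepted or usually rejected. How much communication can this requirement cost?

Answering a question from \cite{GPW18}, Watson \cite{Wat26} proved $\MA\not\subseteq\NP^{\BPP}$. His function on $N$-bit inputs has $\MA$ complexity $O(\log N)$ and $\NP^{\BPP}$ complexity $\Omega(\sqrt{N/\log N})$. The proof builds on lower bounds for pseudodeterministic computation due to Gavinsky \cite{Gav25} and to G\"o\"os, Harms, Riazanov, Sofronova, Sokolov, and Yuan \cite{GHR+26}.

Watson's function is partial, and his Merlin--Arthur protocol relies on the promise. Communication classes were originally defined for total functions \cite{BFS86}, and a separation by a partial function need not survive in that setting. For example, $\NP\cap\mathsf{coNP}$ differs from $\mathsf{P}$ for partial functions but equals it for total ones \cite{AUY83}. Our first result removes the promise and also the logarithmic loss.

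\begin{theorem}\label{thm:total}
There is an explicit total function $F$ with $\MA(F)=O(\log N)$ and $\NP^{\BPP}(F)=\Omega(\sqrt N)$.
\end{theorem}

The function is easy to describe. The inputs encode a flow modulo a prime $q$ on an expander with $2q$ vertices, and the output is $0$ iff the net outflows of the vertices form a nonzero $0/1$ vector. Extending the proof gives our main separation, in which Merlin can prove either output value.

\begin{theorem}\label{thm:both}
$\MA\cap\coMA\not\subseteq\NP^{\BPP}$ for total functions. Specifically, some total $F$ has $\MA(F)=O(\log N)$, $\MA(\overline F)=O(\log N)$, and $\NP^{\BPP}(F)=\Omega(\sqrt N)$.
\end{theorem}

In particular, $\MA\cap\coMA\ne\BPP$ for total functions, so the theorem of \cite{AUY83} has no Merlin--Arthur analogue.

One step lower in the chain $\NP^{\RP}\subseteq\NP^{\BPP}\subseteq\MA$, Watson \cite{Wat26} singled out the problem of proving $\BPP\not\subseteq\NP^{\RP}$. He noted that even its consequences $\BPP\not\subseteq\RP^{\RP}$ and $\NP^{\BPP}\not\subseteq\NP^{\RP}$ were open. We prove all three, so both inclusions in the chain are strict for total functions.

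\begin{theorem}\label{thm:rp}
$\BPP\not\subseteq\NP^{\RP}$ for total functions. Specifically, some total $F$ has $\BPP(F)=O(\log N)$ and $\NP^{\RP}(F)=\Omega(\sqrt N)$.
\end{theorem}

The closest earlier work here is by Wang and Wu \cite{WW26}, who constructed a total function in $\BPP$ whose monochromatic rectangles all have density $2^{-N^{\Omega(1)}}$. We show that a total function in $\NP^{\RP}$ with many $1$-inputs has a large monochromatic rectangle. Together with their theorem, this already separates the classes. To reach $\Omega(\sqrt N)$, we give a variant of their construction whose $1$-rectangles have density $2^{-\Omega(N)}$.

The exponent $1/2$ cannot be improved in any of these theorems, even with a partial or nonexplicit function.

\begin{theorem}\label{thm:upper}
Every partial function $F$ with $\MA(F)\le c$, where $c\ge1$, satisfies
\[\NP^{\BPP}(F)~\le~\NP^{\RP}(F)~\le~2^{O(\sqrt c)}\sqrt N\log N.\]
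\end{theorem}

Thus the largest $\NP^{\BPP}$ complexity of a function with $\MA$ complexity $O(\log N)$ is $N^{1/2+o(1)}$.

We leave some questions open. Theorem~\ref{thm:upper} gives $N^{1/2+o(1)}$ only when $c=o(\log^2N)$, and we do not know the right exponent for larger polylogarithmic $c$. The functions in Theorems~\ref{thm:both} and~\ref{thm:rp} use an extractor that we obtain by the probabilistic method. We do not improve the other theorem of \cite{Wat26}, which separates zero-sided-error from pseudodeterministic protocols and inherently concerns partial functions.

\subsection{Definitions}

We use the models of \cite{Wat26}. Let $F\colon\{0,1\}^N\times\{0,1\}^N\to\{0,1,\bot\}$. An input is \emph{valid} if its value is not $\bot$, and $F$ is \emph{total} if all inputs are valid. A randomized protocol of cost $d$ is a distribution $D$ over deterministic protocols of depth at most $d$, and $D(x,y)$ denotes its acceptance probability. We write $\BPP(F)$ for the least cost of computing $F$ with error at most $1/3$ on each valid input. Repetition reduces the error to $\varepsilon$ while multiplying the cost by $O(\log(1/\varepsilon))$.

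An \emph{$\MA$-type} protocol of cost $d$ is a set $\D$ of at most $2^d$ randomized protocols of cost $d$ such that
\[F(x,y)=1~\Rightarrow~\max_{D\in\D}D(x,y)\ge2/3,\qquad F(x,y)=0~\Rightarrow~\max_{D\in\D}D(x,y)\le1/3.\]
It is \emph{$\NBPP$-type} if also $D(x,y)\in[0,1/3]\cup[2/3,1]$ for all $D\in\D$ and all valid $(x,y)$. It is \emph{$\NcoRP$-type} if these probabilities all lie in $[0,1/3]\cup\{1\}$.

The latter two models characterize $\NP^{\BPP}$ and $\NP^{\RP}$ \cite{Wat26}, so we denote the least costs in the three models by $\MA(F)$, $\NP^{\BPP}(F)$, and $\NP^{\RP}(F)$. Each class consists of the families with polylogarithmic cost. If $F$ is total and $\NP^{\BPP}(F)\le d$, then $F^{-1}(1)$ is a union of at most $2^d$ sets, each decidable with cost $d$ and error $1/3$ on every input.

\section{Approach}

\subsection{Intuition}

Our lower bounds for $\NP^{\BPP}$ follow an iterative scheme introduced in \cite{Gav25} and brought to communication in \cite{GHR+26}. We are given a set $A$ that has an efficient randomized protocol and is likely under some distribution. We alter the distribution by an amount the protocol hardly detects, and then restrict to part of an accepting leaf to make $A$ likely again. After many such steps, the distribution is supported on inputs that $A$ was supposed to avoid. The division into safe and unsafe steps comes from \cite{GHR+26}. From \cite{Wat26} we take the preprocessing step, the focus on a single outer input, and the averaging over one extra random coordinate.

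\paragraph{Intuition for Theorem~\ref{thm:total}:}
Arthur can tell an all-zero string from a string with many $1$s, but strings with few $1$s must be excluded somehow. We exclude them by a conservation law. The net outflows of a flow modulo $q$ sum to zero, so if they all lie in $\{0,1\}$, the number of $1$s is a multiple of $q$. If one of them lies outside $\{0,1\}$, Merlin can point to it. (Conservation constraints of this kind, due to Tseitin, are a familiar source of hard search problems; see \cite{GP18}.)

For the lower bound, we start with all net outflows zero and add $1$s in batches. To respect the conservation law, we subtract the current number of $1$s at one random vertex. The protocol cannot usually locate this vertex: if it could, then on an input with $20$ such vertices, $20$ disjoint events would each have large probability. When the number of $1$s reaches $q$, the correction vanishes and we have arrived at $0$-inputs.

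\paragraph{Intuition for Theorems~\ref{thm:both} and~\ref{thm:rp}:}
To give the $0$-inputs short proofs, we require them to contain a certificate at an address that depends on the rest of the input. This is the cheat sheet method \cite{ABK16,ABB+16}. As in \cite{Gav26,WW26}, the certificate is an additively shared polynomial, checked at a random point in the style of \cite{BBC+19}. For Theorem~\ref{thm:both}, the address is stored at the hidden vertex, so the protocol does not notice when we plant a certificate. A full table of certificates would make the input too long for an optimal bound. Instead, each player derives all table entries from one short string by an extractor.

\paragraph{Intuition for Theorem~\ref{thm:upper}:}
Arthur needs only $O(N)$ outcomes of his randomness \cite{New91}, so it suffices to verify exactly how many of $O(N)$ deterministic protocols accept. Applying the protocol of Aaronson and Wigderson \cite{AW09} directly loses a factor $2^{\Theta(c)}$, as there are $2^c$ transcripts. We arithmetize the transcripts $\sqrt c$ bits at a time. Each stage communicates about $2^{\sqrt c}$ field elements and triples the degree.

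\subsection{The lifting lemmas}\label{sec:lifting}

Throughout, $n$ is a large even integer, and every $o(1)$ term is bounded by a function of $n$ alone. Let $q$ be a prime with $n/2\le q\le2n^2$, let $E$ be a set of $\Theta(n)$ indices, and let $\Omega$ be a nonempty set of size $q^{O(n)}$. Each player's input lies in
\[\X=(\F_q^{18})^E\times\Omega.\]
For $x\in\X$, we call $(x_e)_{e\in E}$ its \emph{body} and the remaining part $x_\Omega$ its \emph{tail}. Define $\varphi(x,y)\in\F_q^E$ by $\varphi_e=\langle x_e,y_e\rangle$. By duplicating rows and columns, a total function on $\X^2$ becomes a total function on $N$-bit strings with the same complexities, where $N=\lceil\log|\X|\rceil=\Theta(n\log q)$.

Write $\delta(R)=|R|/|\X|^2$ for $R\subseteq\X^2$. A \emph{box} is a nonempty rectangle $R=X\times Y$ together with a set $S(R)\subseteq E$ of \emph{fixed} indices $e$, for which $x_e$ and $y_e$ are constant on $R$. A \emph{subbox} of $R$ is a box $Q\subseteq R$ with $S(Q)\supseteq S(R)$. The box $R$ is \emph{dense} if for all $I\subseteq E\setminus S(R)$ and all $a$,
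\[\Pr_{x\in X}[x_I=a]\le q^{-12|I|}\qquad\text{and}\qquad\Pr_{y\in Y}[y_I=a]\le q^{-12|I|}.\]
Define $W(R)$ and $k(R)$ by
\[W(R)=\delta(R)^{1/2}q^{-16|S(R)|},\qquad q^{k(R)}=\delta(R)^{-1/2}q^{-17|S(R)|}.\]
These definitions and the bound $\delta(R)\le q^{-36|S(R)|}$ give
\begin{equation}\label{eq:k}
W(R)=\delta(R)\,q^{|S(R)|+k(R)},\qquad|S(R)|\le k(R),\qquad\delta(R)\ge q^{-36k(R)}.
\end{equation}

The notion of density and the first lemma are adapted from \cite{GLM+16}. The second lemma is a variant of the density-restoring decompositions of \cite{GLM+16,GPW20}, with $W$ doing the bookkeeping.

\begin{lemma}\label{lem:uniform}
Let $R=X\times Y$ be a dense box and $T=E\setminus S(R)$. Let $X'\subseteq X$ and $Y'\subseteq Y$ contain at least half of $X$ and of $Y$. For uniform $(x,y)\in X'\times Y'$, the vector $\varphi_T$ takes each value in $\F_q^T$ with probability $(1\pm o(1))q^{-|T|}$.
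\end{lemma}

\begin{proof}
Let $\omega$ be a primitive complex $q$th root of unity, and let $\xi\in\F_q^T$ have support $I\ne\emptyset$. The matrix with entries $\omega^{\sum_{e\in I}\xi_e\langle x_e,y_e\rangle}$, indexed by $x_I$ and $y_I$, has orthogonal rows of norm $q^{9|I|}$. The probability vectors of $x_I$ and $y_I$ have entries at most $2q^{-12|I|}$, so their squared norms are at most $2q^{-12|I|}$. Hence $|\Ex[\omega^{\langle\xi,\varphi_T\rangle}]|\le2q^{-3|I|}$. By Fourier inversion, the relative error in each probability is at most $2\sum_{I\ne\emptyset}q^{-2|I|}\le2((1+q^{-2})^{|E|}-1)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:partition}
Every box $R$ can be partitioned into dense subboxes $Q$ with $\sum_QW(Q)\le W(R)$.
\end{lemma}

\begin{proof}
We use induction on $|R|+|E\setminus S(R)|$. If $R$ is not dense, assume by symmetry that $\alpha=\Pr_{x\in X}[x_I=a]>q^{-12|I|}$ for some $a$ and some nonempty $I\subseteq E\setminus S(R)$. Split $R$ into the part with $x_I\ne a$, which keeps the fixed set $S(R)$, and the parts with $(x_I,y_I)=(a,b)$ for each $b$, which get the fixed set $S(R)\cup I$. Discard empty parts. With $\beta_b=\Pr_{y\in Y}[y_I=b]$, the sum of $W$ over the parts is $W(R)$ times
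\[\sqrt{1-\alpha}+q^{-16|I|}\sum_b\sqrt{\alpha\beta_b}~\le~1-\frac\alpha2+q^{-7|I|}\sqrt\alpha~\le~1-\frac\alpha2+q^{-|I|}\alpha~\le~1.\]
The first step uses Cauchy--Schwarz over the $q^{18|I|}$ values of $b$. Now apply the induction hypothesis to each part.
\end{proof}

\begin{lemma}\label{lem:protocol}
Let $R$ be a dense box and $P$ a deterministic protocol of depth $d$. Then $R$ has a partition into dense subboxes, each with $P$ constant on it, such that the following holds. For every $t>0$ and every value of $\varphi$ attained on $R$, at most a $2/t$ fraction of the points of $R$ with that value lie in parts $Q$ with $k(Q)>k(R)+\log_q(t2^{d/2})$.
\end{lemma}

\begin{proof}
The leaves of $P$ split $R$ into at most $2^d$ boxes with fixed set $S(R)$. By Cauchy--Schwarz, their values of $W$ sum to at most $2^{d/2}W(R)$. Refine each by Lemma~\ref{lem:partition}.

By Lemma~\ref{lem:uniform} and \eqref{eq:k}, the number of points of a dense box $Q$ with a given value of $\varphi$ is either $0$ or $(1\pm o(1))|\X|^2q^{-|E|}\cdot W(Q)q^{-k(Q)}$. So for a uniform point of $R$ with the given value, the part $Q$ containing it satisfies
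\[\Ex\big[q^{k(Q)}\big]~\le~(1+o(1))\frac{\sum_QW(Q)}{W(R)q^{-k(R)}}~\le~2\cdot2^{d/2}q^{k(R)}.\]
Markov's inequality finishes the proof.
\end{proof}

\subsection{Flows}\label{sec:flows}

In Sections~\ref{sec:total} and~\ref{sec:both}, $E$ is the edge set of a bounded-degree multigraph $G$ on a set $V$ of $n$ vertices. We require that each $T\subseteq V$ with $|T|\le n/2$ has at least $|T|$ edges to its complement. An explicit expander \cite{Alo21} has this property after each edge is repeated a constant number of times. We also put a designated loop at every vertex, and we orient the edges arbitrarily.

For an input $(x,y)$, let $u_v$ be the sum of $\varphi_e$ over the edges leaving $v$ minus the sum over the edges entering $v$. The players can compute any $u_v$ with $O(\log n)$ bits. The vector $u=u(x,y)$ lies in
\[H=\Big\{u\in\F_q^V:\sum_vu_v=0\Big\}.\]
For $u\in H$, let $R_u$ be the set of $(x,y)\in R$ with $u(x,y)=u$.

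Let $R$ be a dense box with $k(R)\le n/1000$. Let $B(R)$ consist of the endpoints of the edges in $S(R)$ and the vertices in components of $G-S(R)$ of size at most $n/2$. By expansion, those components have at most $2|S(R)|$ vertices in total. Thus
\begin{equation}\label{eq:B}
|B(R)|~\le~4|S(R)|~\le~4k(R)~\le~0.004n,
\end{equation}
and $G-S(R)$ has exactly one component of size greater than $n/2$. Passing to a subbox can only enlarge $B$.

\begin{lemma}\label{lem:slices}
For such a box $R$ and for $u\in H$, whether $R_u$ is nonempty depends only on the restriction of $u$ to $B(R)$. All nonempty sets $R_u$ have the same size up to a factor $1+o(1)$.
\end{lemma}

\begin{proof}
Consider the linear system asking for $\varphi$ with net outflows $u$ and with the values on $S(R)$ that $R$ prescribes. It is solvable iff, for each component of $G-S(R)$, the sum of $u$ over the component equals the prescribed net flow out of it. (For sufficiency, solve along a spanning tree of each component.) Since $u\in H$, the condition for the large component follows from the others, and those involve only $B(R)$. The number of solutions is the same whenever there is one. Apply Lemma~\ref{lem:uniform}.
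\end{proof}

For $z\in\{0,1\}^V$ with $|z|$ ones and for $v\in V$, put $z^v=z-|z|\one_v\in H$, where $\one_v$ is the indicator vector of $v$. We say $z$ \emph{fits} $R$ if $R_u\ne\emptyset$ for the vectors $u\in H$ that agree with $z$ on $B(R)$. In that case, let $\mu_{R,z}$ be the distribution that picks a uniform $v\in V\setminus B(R)$ and outputs a uniform point of $R_{z^v}$.

For a dense subbox $Q$ of $R$ with $k(Q)\le n/1000$, let $m(Q)$ be the minimum of $|Q_u|/|R_u|$ over all $u$ with $Q_u\ne\emptyset$. (The box $R$ will be clear from context.) By Lemma~\ref{lem:slices}, each of these ratios is at most $(1+o(1))m(Q)$. If $z$ fits both $R$ and $Q$, then
\begin{equation}\label{eq:dom}
\mu_{R,z}(x,y)~\ge~0.99\,m(Q)\,\mu_{Q,z}(x,y)\qquad\text{for all }(x,y).
\end{equation}
Indeed, each $v\notin B(Q)$ has $1/|R_{z^v}|\ge m(Q)/|Q_{z^v}|$, and $|V\setminus B(Q)|\ge0.99|V\setminus B(R)|$ by \eqref{eq:B}.

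\section{$\MA\not\subseteq\NP^{\BPP}$ for total functions}\label{sec:total}

For Theorem~\ref{thm:total}, take $n=2q$ and $|\Omega|=1$, and define
\[F(x,y)=\begin{cases}0&\text{if $u(x,y)\in\{0,1\}^V$ and $u(x,y)\ne0$,}\\1&\text{otherwise.}\end{cases}\]

$F\in\MA$: For each vertex $v$, include the protocol that accepts iff $u_v\notin\{0,1\}$. Also include the \emph{zero test}, which samples two independent uniform vertices and accepts iff $u$ vanishes at both. Every $1$-input is accepted with probability $1$ by one of these protocols. A $0$-input is rejected by all the vertex protocols. It has $q$ or $2q$ ones in $u$, so it passes the zero test with probability at most $1/4$. The cost is $O(\log N)$.

$F\notin\NP^{\BPP}$: Assume $\NP^{\BPP}(F)\le d$, where $d=\lfloor\gamma\sqrt{n\log q}\rfloor=\Theta(\sqrt N)$ and $\gamma>0$ is a sufficiently small constant. The constants in $O(\cdot)$ below do not depend on $\gamma$. Until the final contradiction, we use only that $F$ is total and equals $1$ whenever $u=0$. The argument up to that point applies to all $q$ and $\Omega$ allowed in Section~\ref{sec:lifting}.

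By averaging, some $A\subseteq F^{-1}(1)$ is decidable with cost $d$ and contains at least a $2^{-d}$ fraction of the inputs with $u=0$. A \emph{state} is a pair $(R,z)$ such that
\[\text{$R$ is a dense box,}\qquad k(R)\le n/2000,\qquad\text{$z$ fits $R$,}\qquad\mu_{R,z}(A)\ge0.5.\]
We will find a state with $|z|=n/2$.

\paragraph{Preprocessing phase:}
Amplify the protocol for $A$ and fix its randomness. This gives a deterministic protocol of depth $O(d^2)$ that errs on at most a $2^{-d}/8$ fraction of the inputs with $u=0$. Apply Lemma~\ref{lem:protocol} with $t=16\cdot2^d$ to the box $\X^2$ with no fixed indices, which is dense and has $k=0$.

For some $k_0=O(d^2/\log q)=O(\gamma^2n)$, the accepted parts with $k\le k_0$ cover at least a $(3/4)2^{-d}$ fraction of the inputs with $u=0$. At most a sixth of these covered inputs lie outside $A$. So one such part $R$ has $R_0\ne\emptyset$ and $|A\cap R_0|\ge(5/6)|R_0|$. For small $\gamma$ we have $k_0\le n/2000$, and $\mu_{R,0}$ is uniform on $R_0$. Hence $(R,0)$ is a state.

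\paragraph{Running the protocol once:}
The set $A$ is decidable with error $0.001$ at a cost $d'$ with $d\le d'=O(d)$. Put $\kappa=\log_q(200\cdot2^{d'/2})$. Then $\kappa\to\infty$ and $\kappa^2=O(\gamma^2n)$. In particular, $k(R)+\kappa\le n/1000$ for every state $(R,z)$.

\begin{lemma}\label{lem:run}
Let $(R,z)$ be a state, and let $\nu$ be a nonnegative measure on $R$ of total mass at most $1$. There is a family $\Q$ of disjoint dense subboxes of $R$ such that $z$ fits each $Q\in\Q$, each has $k(Q)\le k(R)+\kappa$, and
\[\sum_{Q\in\Q}m(Q)\ge0.4,\qquad\sum_{Q\in\Q}\nu(Q\setminus A)\le0.002.\]
\end{lemma}

\begin{proof}
Fix a deterministic protocol of depth $d'$ whose errors in deciding $A$ have mass at most $0.002$ under $\mu_{R,z}+\nu$. Apply Lemma~\ref{lem:protocol} with $t=200$, and let $\Q'$ consist of the accepted parts with $k(Q)\le k(R)+\kappa$. Since $\mu_{R,z}$ is a mixture of uniform distributions on level sets of $\varphi$ in $R$,
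\[\sum_{Q\in\Q'}\mu_{R,z}(Q)\ge0.5-0.002-0.01=0.488,\qquad\sum_{Q\in\Q'}\nu(Q\setminus A)\le0.002.\]
Let $\Q$ consist of the members of $\Q'$ that $z$ fits. For $Q\in\Q'$, define
\[p(Q)=\Pr_{v\in V\setminus B(R)}\big[v\in B(Q)\text{ and }Q_{z^v}\ne\emptyset\big].\]
If $Q\in\Q$, then $\mu_{R,z}(Q)\le(1+o(1))m(Q)$. If $Q\in\Q'\setminus\Q$, then $Q_{z^v}=\emptyset$ for all $v\notin B(Q)$, so $\mu_{R,z}(Q)\le(1+o(1))p(Q)m(Q)$. It therefore suffices to prove $\sum_{Q\in\Q'}p(Q)m(Q)\le0.06$.

Sample $v_0,v_1,\dots,v_{20}$ independently and uniformly from $V\setminus B(R)$, and let
\[u^*=z-|z|(\one_{v_1}+\dots+\one_{v_{20}})+19|z|\one_{v_0}.\]
This vector is in $H$ and agrees with $z$ on $B(R)$, so $R_{u^*}\ne\emptyset$. Since the boxes are disjoint, the sum of $m(Q)$ over all $Q\in\Q'$ with $Q_{u^*}\ne\emptyset$ is always at most $1$.

Fix $Q\in\Q'$. For $1\le i\le20$, consider the event that $v_i\in B(Q)$, that $Q_{z^{v_i}}\ne\emptyset$, and that the other $20$ samples avoid $B(Q)$. These events are disjoint, and by \eqref{eq:B} each has probability at least $(1-20\cdot0.004)p(Q)=0.92\,p(Q)$. In the $i$th event, $u^*$ agrees with $z^{v_i}$ on $B(Q)$, so $Q_{u^*}\ne\emptyset$ by Lemma~\ref{lem:slices}. Taking expectations gives $18.4\sum_{Q\in\Q'}p(Q)m(Q)\le1$, as required.
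\end{proof}

\paragraph{Iterative phase:}
Let $(R,z)$ be a state with $|z|<n/2$. At least $0.4n$ vertices $v\notin B(R)$ have $z_v=0$. Let $I$ be a uniformly random set of $\min\{\lfloor n/(50\kappa)\rfloor,\,n/2-|z|\}$ of these vertices. Then $z+\one_I$ always fits $R$. Apply Lemma~\ref{lem:run} with
\[\nu=\tfrac12\mu_{R,z}+\tfrac12\Ex_I[\mu_{R,z+\one_I}].\]
Call $Q\in\Q$ \emph{good} if $|B(Q)|-|B(R)|\le8\kappa$, and \emph{bad} otherwise. The iteration is \emph{safe} if the good boxes have $\sum m(Q)\ge0.2$. Otherwise it is \emph{unsafe}, and the bad boxes have $\sum m(Q)\ge0.2$. We track the potential
\[\Phi(R)=2k(R)-|B(R)|/4,\]
which is at least $k(R)$ by \eqref{eq:B}.

\paragraph{Unsafe iteration:}
Some bad $Q$ has $\mu_{Q,z}(A)\ge0.5$, since otherwise \eqref{eq:dom} would give
\[\sum_{Q\in\Q}\nu(Q\setminus A)~\ge~\tfrac12\cdot0.99\cdot0.2\cdot0.5~>~0.002.\]
We move to $(Q,z)$. Here $k$ grows by at most $\kappa$ and $|B|$ grows by more than $8\kappa$, so $\Phi$ decreases.

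\paragraph{Safe iteration:}
For a good $Q$, the set $I$ meets $B(Q)$ with probability at most $8\kappa\cdot\frac{n/(50\kappa)}{0.4n}=0.4$. When it does not, $z+\one_I$ fits $Q$. So some good $Q$ and some outcome $I$ disjoint from $B(Q)$ have $\mu_{Q,z+\one_I}(A)\ge0.5$, since otherwise \eqref{eq:dom} would give
\[\sum_{Q\in\Q}\nu(Q\setminus A)~\ge~\tfrac12\cdot0.6\cdot0.99\cdot0.2\cdot0.5~>~0.002.\]
We move to $(Q,z+\one_I)$. Here $\Phi$ grows by at most $2\kappa$.

\paragraph{Termination:}
At most $30\kappa$ safe iterations occur before $|z|=n/2$. Thus every box we move to has $k\le\Phi\le2k_0+60\kappa^2=O(\gamma^2n)$. This is at most $n/2000$ for small $\gamma$, so every pair we move to is a state. There are at most $n$ unsafe iterations, because each enlarges $B$. The process therefore ends in a state $(R,z)$ with $|z|=n/2$.

\paragraph{Contradiction:}
Since $n/2=q$, the final state has $z^v=z$ for every $v$. So $\mu_{R,z}$ is supported on $0$-inputs of $F$, yet it gives probability at least $0.5$ to $A\subseteq F^{-1}(1)$. This proves Theorem~\ref{thm:total}.

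\section{$\MA\cap\coMA\not\subseteq\NP^{\BPP}$ for total functions}\label{sec:both}

For Theorem~\ref{thm:both}, take a prime $q\in[n^2,2n^2]$, let $|\Omega|=q^{6n}$, and let $C=\F_q^{3n}$.

\paragraph{The extractor:}
Put $\varepsilon=n^{-1/4}$. We fix a strong extractor \cite{NZ96}, namely a map $\Ext\colon\Omega\times\F_q\to C$ with the following property. For every $T\subseteq\Omega$ with $|T|\ge q^{4n}$ and for uniform $(s,\lambda)\in T\times\F_q$, the pair $(\lambda,\Ext(s,\lambda))$ is within statistical distance $\varepsilon$ of uniform.

A random map has this property with positive probability. For a fixed $T$ of size $t$ and a fixed test set in $\F_q\times C$, Hoeffding's inequality bounds the chance of an excess greater than $\varepsilon$ by $\exp(-2\varepsilon^2tq)$. There are at most $|\Omega|^t2^{q|C|}\le\exp(\varepsilon^2tq)$ such pairs of sets for each $t\ge q^{4n}$, and $\sum_{t\ge q^{4n}}\exp(-\varepsilon^2tq)<1$.

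For $x\in X\subseteq\X$, let $\pi_{X,x,\lambda}$ be the distribution of $\Ext(x'_\Omega,\lambda)$, where $x'$ is uniform among the elements of $X$ with the same body as $x$. Say $x$ is \emph{$\lambda$-rich in $X$} if $\pi_{X,x,\lambda}(c)\ge1/(2|C|)$ for at least $0.9|C|$ values $c$. This depends on $x$ only through its body.

\begin{lemma}\label{lem:rich}
If $|X|\ge q^{-n}|\X|$, then for a $1-o(1)$ fraction of $\lambda\in\F_q$, a $1-o(1)$ fraction of $x\in X$ are $\lambda$-rich in $X$.
\end{lemma}

\begin{proof}
At most $q^{-2n}|\X|\le q^{-n}|X|$ elements of $X$ have a body that occurs fewer than $q^{4n}$ times in $X$. For any other $x$, the distance of $\pi_{X,x,\lambda}$ from uniform is at most $\varepsilon$ on average over $\lambda$. This distance is at least $0.05$ when $x$ is not $\lambda$-rich. So at most a $q^{-n}+20\varepsilon=o(1)$ fraction of the pairs $(x,\lambda)$ fail to be rich, and Markov's inequality applies.
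\end{proof}

\paragraph{The function:}
Identify $V$ with a subset of $\F_q$. For each $w\in V$ we have $u_w=\langle a_w,b_w\rangle$, where $a_w$ lists Alice's blocks on the non-loop edges at $w$, with signs given by the orientation, and $b_w$ lists Bob's. Pad these vectors with zeros to a common constant length. Let $a(\tau)$ and $b(\tau)$ be the vectors of polynomials of degree less than $n$ with $a(w)=a_w$ and $b(w)=b_w$ for all $w$. Then $U(\tau)=\langle a(\tau),b(\tau)\rangle$ has degree at most $2n-2$ and satisfies $U(w)=u_w$.

Let $\lambda_v$ be the value of $\varphi$ on the designated loop at $v$, and view $C$ as the polynomials of degree less than $3n$. Call $v$ \emph{certified} if $u_v\in\{-n/2,\,1-n/2\}$ and
\begin{equation}\label{eq:cert}
U(\tau)^2-U(\tau)~=~\big(\Ext(x_\Omega,\lambda_v)+\Ext(y_\Omega,\lambda_v)\big)(\tau)\cdot\prod_{w\in V\setminus\{v\}}(\tau-w)
\end{equation}
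as polynomials. Define $F(x,y)=0$ if some vertex is certified, and $F(x,y)=1$ otherwise.

If $v$ is certified, then $u_v\notin\{0,1\}$, and \eqref{eq:cert} forces $u_w\in\{0,1\}$ for all $w\ne v$. Since $u\in H$ and $q>n$, there are $n/2$ or $n/2-1$ ones. Counting $v$, at least $n/2$ entries of $u$ are nonzero.

$\overline F\in\MA$: The \emph{test for $v$} computes $u_v$ and $\lambda_v$, checks the condition on $u_v$, and checks \eqref{eq:cert} at a uniform $\tau\in\F_q$. For the last step, Alice sends $a(\tau)$ and $\Ext(x_\Omega,\lambda_v)(\tau)$, so the cost is $O(\log N)$. The test accepts with probability $1$ if $v$ is certified, and with probability at most $4n/q$ otherwise. These $n$ tests form an $\MA$-type (even $\NcoRP$-type) protocol for $\overline F$.

$F\in\MA$: Include the zero test from Section~\ref{sec:total}. For each $v$, include the protocol that accepts iff $u_v\notin\{0,1\}$ and the test for $v$ rejects. A $1$-input with $u=0$ passes the zero test. A $1$-input with $u\ne0$ has some $u_v\notin\{0,1\}$, because $u\in H$ and $q>n$. This $v$ is not certified, so its protocol accepts with probability at least $1-4n/q$. On a $0$-input, the only $v$ with $u_v\notin\{0,1\}$ is certified, so all vertex protocols reject, and the zero test accepts with probability at most $1/4$.

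$F\notin\NP^{\BPP}$: Assume $\NP^{\BPP}(F)\le\lfloor\gamma\sqrt{n\log q}\rfloor$. Since $F=1$ whenever $u=0$, Section~\ref{sec:total} supplies a set $A\subseteq F^{-1}(1)$ and a state $(R,z)$ with $|z|=n/2$. Write $R=X\times Y$. We apply Lemma~\ref{lem:run} once more, now to a measure on $0$-inputs.

\paragraph{Planting phase:}
Each $(x,y)$ in the support of $\mu_{R,z}$ has $u=z^v$ for a unique $v$, and $u_v\in\{-n/2,\,1-n/2\}$. The polynomial $U^2-U$ vanishes on $V\setminus\{v\}$, so it equals $J\cdot\prod_{w\ne v}(\tau-w)$ for a unique $J\in C$. The bodies of $x$ and $y$ determine $v$, $J$, and $\lambda=\lambda_v$.

Call $c\in C$ \emph{light} for this input if $\pi_{X,x,\lambda}(c)\le10/|C|$. At least $0.9|C|$ values are light. Define
\[\chi(x,y)=\begin{cases}|C|/10&\text{if $\Ext(x_\Omega,\lambda)$ is light and $\Ext(x_\Omega,\lambda)+\Ext(y_\Omega,\lambda)=J$,}\\0&\text{otherwise,}\end{cases}\]
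and let $\nu=\chi\cdot\mu_{R,z}$. On the support of $\nu$ the vertex $v$ is certified, so $\nu(A)=0$.

Under $\mu_{R,z}$, conditioned on both bodies, the two extracted values are independent with distributions $\pi_{X,x,\lambda}$ and $\pi_{Y,y,\lambda}$. Given Bob's value, $\chi\ne0$ requires Alice's value to be one particular light element. This has probability at most $10/|C|$, so $\nu$ has total mass at most $1$. Let $\Q$ be the family that Lemma~\ref{lem:run} gives for $\nu$.

Fix $Q=X'\times Y'\in\Q$. We show that
\begin{equation}\label{eq:chi}
\Ex_{\mu_{Q,z}}[\chi]\ge0.017.
\end{equation}
By \eqref{eq:k}, $\delta(Q)\ge q^{-n}$, so Lemma~\ref{lem:rich} applies to both $X'$ and $Y'$. Let $X'_\lambda$ and $Y'_\lambda$ be their sets of $\lambda$-rich elements. For a $1-o(1)$ fraction of $\lambda$, these sets contain a $1-o(1)$ fraction of $X'$ and of $Y'$. For such $\lambda$, apply Lemma~\ref{lem:uniform} to both $X'_\lambda\times Y'_\lambda$ and $Q$. It shows that $X'_\lambda\times Y'_\lambda$ contains a $1-o(1)$ fraction of every level set of $\varphi$ in $Q$.

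For $v\notin B(Q)$, the loop at $v$ is not fixed and does not affect $u$. So by Lemma~\ref{lem:uniform}, $\lambda_v$ takes each value with probability $(1\pm o(1))/q$ on $Q_{z^v}$. Therefore, with probability $1-o(1)$ under $\mu_{Q,z}$, we have $x\in X'_\lambda$ and $y\in Y'_\lambda$ for the input's own $\lambda=\lambda_v$.

Condition on a pair of bodies for which this holds. At least $0.7|C|$ values $c$ are light and satisfy both $\pi_{X',x,\lambda}(c)\ge1/(2|C|)$ and $\pi_{Y',y,\lambda}(J-c)\ge1/(2|C|)$. The tails are again conditionally independent, so the conditional expectation of $\chi$ is at least
\[\frac{|C|}{10}\cdot0.7|C|\cdot\frac1{4|C|^2}=0.0175.\]
This proves \eqref{eq:chi}.

\paragraph{Contradiction:}
From $\nu(A)=0$, \eqref{eq:dom}, and \eqref{eq:chi}, we get
\[\sum_{Q\in\Q}\nu(Q\setminus A)~=~\sum_{Q\in\Q}\nu(Q)~\ge~0.99\cdot0.017\sum_{Q\in\Q}m(Q)~\ge~0.99\cdot0.017\cdot0.4~>~0.002,\]
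contrary to Lemma~\ref{lem:run}. This proves Theorem~\ref{thm:both}.

\section{$\BPP\not\subseteq\NP^{\RP}$ for total functions}

For Theorem~\ref{thm:rp}, keep $q$, $\Omega$, $C=\F_q^{3n}$, and $\Ext$ from Section~\ref{sec:both}. There is no graph now, and $E=\{1,\dots,n\}\subseteq\F_q$. Let $a(\tau)$ and $b(\tau)$ have degree less than $n$ with $a(i)=x_i$ and $b(i)=y_i$. Then $U=\langle a,b\rangle$ satisfies $U(i)=\varphi_i$.

Put $r=\lfloor n/10\rfloor$. For $c\in C$, let $L_c$ be the monic polynomial of degree $r$ whose lower coefficients are the first $r$ entries of $c$. Let $J_c$ be the polynomial of degree less than $2n$ given by the next $2n$ entries. Call $\lambda\in\F_q$ \emph{certified} if, for $c=\Ext(x_\Omega,\lambda)+\Ext(y_\Omega,\lambda)$,
\begin{equation}\label{eq:plural}
(U(\tau)-\lambda)\,L_c(\tau)~=~J_c(\tau)\prod_{i\in E}(\tau-i).
\end{equation}
Define $F(x,y)=0$ if some $\lambda$ is certified, and $F(x,y)=1$ otherwise.

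A certified $\lambda$ equals $\varphi_i$ for all but at most $r$ indices $i$. On a uniform input, the $\varphi_i$ are independent and take each value with probability at most $2/q$. Hence $\delta(F^{-1}(0))\le q\cdot2^n(2/q)^{0.9n}\le1/2$.

$F\in\BPP$: Compute $\lambda=\varphi_i$ for a uniform $i$, and output $0$ iff \eqref{eq:plural} holds at a uniform $\tau$. This takes a constant number of field elements, since $L_c(\tau)$ and $J_c(\tau)$ are affine in $c$. The error is at most $0.1$ on $0$-inputs and at most $3n/q$ on $1$-inputs.

$F\notin\NP^{\RP}$: We show that $F$ has no large $1$-rectangle, and that a cheap $\NcoRP$-type protocol would yield one. The first step follows the outline of \cite{WW26}.

\paragraph{Large rectangles contain $0$-inputs:}
Let $R$ be a rectangle with $\delta(R)\ge q^{-n/100}$, viewed as a box with no fixed indices. By Lemma~\ref{lem:partition} and averaging, some dense subbox $Q=X\times Y$ has $W(Q)/\delta(Q)\le W(R)/\delta(R)\le q^{n/200}$. By \eqref{eq:k}, this gives $k(Q)\le n/200$, and hence $|S(Q)|\le r$ and $\delta(Q)\ge q^{-n}$.

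By Lemma~\ref{lem:rich}, there is a $\lambda$ such that at least half of $X$ and at least half of $Y$ are $\lambda$-rich. By Lemma~\ref{lem:uniform}, some $\lambda$-rich $x\in X$ and $y\in Y$ have $\varphi_i=\lambda$ for all $i\notin S(Q)$. Choose a monic $L$ of degree $r$ that vanishes on $S(Q)$. Then $(U-\lambda)L$ is divisible by $\prod_i(\tau-i)$, with a quotient of degree less than $2n$. So some $c^*\in C$ satisfies \eqref{eq:plural}.

By richness, each player can reach at least $0.9|C|$ extracted values within $Q$ by changing only the tail. Some value of Alice's and some value of Bob's therefore sum to $c^*$. This gives a $0$-input in $R$.

\paragraph{A protocol yields a large $1$-rectangle:}
This step uses only that $F$ is total and $\delta(F^{-1}(1))\ge1/2$. Let $d=\NP^{\RP}(F)$. Some member $D$ of an optimal protocol accepts a set $A\subseteq F^{-1}(1)$ with probability $1$, where $\delta(A)\ge2^{-d-1}$, and accepts every other input with probability at most $1/3$. Since $2^{2N}3^{-2N}<1$, there are $2N$ protocols in the support of $D$ such that each input outside $A$ is rejected by one of them. Their rejecting leaves express the complement of $A$ as a union of at most $M=2N\cdot2^d$ rectangles.

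Let $\theta=1/(2M)^2$, and choose $t=O(d+\log N)$ with $3^{-t}\le\theta2^{-d-2}$. Some conjunction of $t$ protocols from the support of $D$ accepts all of $A$ and accepts a set of density at most $\theta2^{-d-2}$ outside $A$. Its accepting leaves of density at least $2^{-td-d-2}$ have total density at least $2^{-d-2}$. So one of these leaves, $R$, has at most a $\theta$ fraction of its points outside $A$.

Each of the $M$ rectangles meets $R$ in a set that uses at most a $1/(2M)$ fraction of the rows of $R$ or at most a $1/(2M)$ fraction of its columns. Delete those rows or columns. At least half of the rows and half of the columns remain, and they form a rectangle inside $A$ of density at least $2^{-td-d-4}$.

Comparing the two steps gives $td+d+4>(n/100)\log q=\Omega(N)$. Thus $d(d+\log N)=\Omega(N)$, which proves Theorem~\ref{thm:rp}.

\section{The upper bound}

For Theorem~\ref{thm:upper}, the first inequality is immediate from the definitions. Let $\D$ be an $\MA$-type protocol of cost $c$ for $F$. Put $K=\lceil10\sqrt N\rceil$ and $r=\lceil\sqrt c\rceil$, and choose a prime $p$ with $3^{r+1}K^2<p\le2\cdot3^{r+1}K^2$.

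Fix $D\in\D$. By Hoeffding's inequality and a union bound over the $2^{2N}$ inputs, there are deterministic protocols $P_{ij}$ of depth at most $c$, for $i,j\in[K]$, such that
\[\Big|K^{-2}\sum_{i,j}P_{ij}(x,y)-D(x,y)\Big|<1/6\qquad\text{for all }(x,y).\]
Pad each $P_{ij}$ to a complete binary tree of depth $r^2$, and cut its transcripts into $r$ chunks from $\Gamma=\{0,1\}^r$.

\paragraph{Arithmetization:}
Fix $i$. For $t\in[r]$ and $\sigma_1,\dots,\sigma_t\in\Gamma$, consider the path in $P_{ij}$ that starts at the node $\sigma_1\cdots\sigma_{t-1}$ and follows $\sigma_t$. Let $f_{\sigma_1\cdots\sigma_t}\in\F_p[\tau]$ have degree less than $K$, with value $1$ at $j\in[K]$ if Alice's moves on input $x$ follow this path at all of her nodes on it, and value $0$ otherwise. Define $g_{\sigma_1\cdots\sigma_t}$ in the same way for Bob. Let $\ell_{\sigma_1\cdots\sigma_r}$ have degree less than $K$ and take at $j$ the output label of the leaf $\sigma_1\cdots\sigma_r$ of $P_{ij}$. Alice knows the $f$'s, Bob knows the $g$'s, and both know the $\ell$'s.

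For $t=1,\dots,r$ and $\sigma\in\Gamma$, define
\[\alpha_{t,\sigma}=\sum_{\sigma_1,\dots,\sigma_{t-1}}f_{\sigma_1\cdots\sigma_{t-1}\sigma}\prod_{s<t}e_{s,\sigma_s},\qquad
\beta_{t,\sigma}=\sum_{\sigma_1,\dots,\sigma_{t-1}}g_{\sigma_1\cdots\sigma_{t-1}\sigma}\prod_{s<t}e_{s,\sigma_s},\qquad
e_{t,\sigma}=\alpha_{t,\sigma}\beta_{t,\sigma},\]
and then
\[\Pi_i=\sum_{\sigma_1,\dots,\sigma_r}\ell_{\sigma_1\cdots\sigma_r}\prod_{s\le r}e_{s,\sigma_s}.\]
By induction on $t$, the value $e_{t,\sigma}(j)$ is $1$ if $\sigma$ is the $t$th chunk of the transcript of $P_{ij}$ on $(x,y)$, and is $0$ otherwise. Hence $\Pi_i(j)=P_{ij}(x,y)$. Also by induction, $\deg e_{t,\sigma}\le2\cdot3^{t-1}K$, because $K+\sum_{s<t}2\cdot3^{s-1}K=3^{t-1}K$. Hence $\deg\Pi_i\le3^rK$.

The players can evaluate $\Pi_i$ at any $\tau\in\F_p$ by exchanging $2r2^r$ field elements. In stage $t$, both know $e_{s,\sigma}(\tau)$ for all $s<t$ and all $\sigma$. Alice then sends every $\alpha_{t,\sigma}(\tau)$, and Bob sends every $\beta_{t,\sigma}(\tau)$.

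So $\Pi=\sum_i\Pi_i$ has degree at most $3^rK$ and can be evaluated with $2r2^rK$ field elements. Moreover, $\sum_{j\in[K]}\Pi(j)$ is the number of accepting protocols $P_{ij}$, which is less than $p$.

\paragraph{The protocol:}
A witness consists of some $D\in\D$ and a polynomial $\Pi'$ of degree at most $3^rK$ such that $\sum_{j\in[K]}\Pi'(j)$ is the residue of an integer in $(K^2/2,K^2]$. The players evaluate the polynomial $\Pi$ associated with $D$ at a uniform $\tau\in\F_p$, and accept iff $\Pi(\tau)=\Pi'(\tau)$.

On every input, they accept with probability $1$ if $\Pi'=\Pi$, and with probability at most $3^rK/p\le1/3$ otherwise. A witness with $\Pi'=\Pi$ exists iff, for some $D$, more than half of the $P_{ij}$ accept. This holds on every $1$-input and on no $0$-input. We therefore have an $\NcoRP$-type protocol for $F$ of cost
\[O\big(c+(3^r+r2^r)K\log p\big)=2^{O(\sqrt c)}\sqrt N\log N.\]
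This proves Theorem~\ref{thm:upper}.

\section*{AI usage statement}

The results and text of this paper were produced by an AI system.

\end{document}
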